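\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}
\title{Singular viscous flow around a rigid body performing a smooth time-periodic motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Navier--Stokes flow outside a smooth rigid body that translates with a smooth time-periodic velocity, and we show that time-periodic weak solutions need not be regular. For a suitable body and motion, a smooth force that is arbitrarily small in a given Sobolev norm makes the velocity unbounded in every period, at a positive distance from the body. The force can be taken to be zero if a backward discretely self-similar solution of Type~I exists, as has been announced by Alp\"oge and Buckmaster. In both cases the flow generated from rest also loses regularity in finite time.
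\end{abstract}

\noindent\textbf{MSC2020:} 35Q30, 35B10, 35B44, 76D05.\\
\textbf{Keywords:} Navier--Stokes, time-periodic solutions, moving obstacles, blow-up.

\section{Introduction}

Let a rigid body $\cB$ translate with prescribed velocity $\xi(t)$ through a viscous incompressible fluid that fills the rest of space. We normalize density and viscosity and use coordinates that follow the body. With $\Omega=\R^3\setminus\cB$, the velocity $u$ and the pressure $p$ satisfy
\begin{equation}\label{NS}
\left\{\begin{aligned}
\partial_tu-\xi\cdot\nabla u+u\cdot\nabla u&=f+\Delta u-\nabla p&&\text{in }\R\times\Omega,\\
\Div u&=0&&\text{in }\R\times\Omega,\\
u&=\xi&&\text{on }\R\times\partial\Omega,\\
u&\to0&&\text{as }|x|\to\infty.
\end{aligned}\right.
\end{equation}
When $\xi$ and the force $f$ have period $T$, one looks for a flow of the same period.

Questions of this kind go back to \textsc{Serrin} \cite{Se59}. For periodic rigid motions of any size, \textsc{Galdi} and \textsc{Silvestre} \cite{GS} constructed time-periodic weak solutions. Strong solutions have been obtained for small data. \textsc{Eiter} and \textsc{Kyed} \cite{EK}, whose paper is our starting point, found them in an $L^q$ setting for screw motions with non-zero mean velocity. More general motions are treated by \textsc{Galdi} \cite{G22}, and deforming boundaries in \cite{ES,FT}. For large data, \textsc{Eiter} \cite{E} proved regularity of weak solutions under an additional integrability condition. These results leave open whether a smooth motion of a smooth body can produce a singular flow.

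For the initial-value problem with a force, singularities are now known to occur. Following examples with rough forces such as \cite{GG}, \textsc{OpenAI} \cite{OAI} obtained blow-up from rest with a smooth compactly supported force. \textsc{Lei} and \textsc{Ren} \cite{LR} gave a simplified proof, and the forces that produce blow-up are studied in \cite{CCN}. If forces of any size are admitted, one can close such a solution up to a periodic orbit by a cut-off in time. The force then does all the work, and the body plays no role.

We show that the singularity can be driven by the body. Theorem~\ref{thm:small} gives singular time-periodic solutions of \eqref{NS} with an arbitrarily small smooth force. It is unconditional. Theorem~\ref{thm:zero} gives such solutions with $f=0$. It assumes the existence of a backward discretely self-similar solution in the whole space. In both theorems the body is smooth, the no-slip condition holds, and the displacement per period can be prescribed. The body is at rest when the singularity forms.

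Our body is a sparse cloud of tiny balls joined by thin wires. When it moves fast, it acts on the fluid like a distributed force. When it stands still, the fluid hardly notices it. This rests on the homogenization of critically perforated domains due to \textsc{Cioranescu} and \textsc{Murat} \cite{CM} and \textsc{Allaire} \cite{Al}; for moving particles see \cite{DGR}. Running the body along closed loops, we impart any given velocity field up to a small error. Fast oscillating and impulsive controls are familiar from control theory \cite{AS}.

A small error is not enough, since the singularities in question may be unstable. In Theorem~\ref{thm:small} we cancel the error by a small force, using estimates that do not depend on the body. In Theorem~\ref{thm:zero} we reduce blow-up to finitely many equations for the motion. Passing from a self-similar profile to a set of data of finite codimension is a standard idea; see for example \cite{MRRS}. We formulate these equations in terms of the flow in a fixed ball, continuously in $L^3$. They can then be solved together with the periodicity condition by Brouwer's theorem.

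\section{Main results}

A \emph{body} is a compact set with $C^\infty$ boundary that is diffeomorphic to a closed ball. Leray--Hopf solutions from rest, which always start at time $t=-3$, and time-periodic weak solutions are defined in Section~\ref{sec:prelim}. Both satisfy an energy inequality. A \emph{whole-space solution} solves the Navier--Stokes equations in $\R^3$ without a body.

The first theorem is our main tool.

\begin{thm}\label{thm:stir}
Let $\tau\in(0,2)$ and $f\in C_0^\infty((-\frac52,\infty)\times\R^3)^3$. Assume there is a whole-space solution $u^0\in C([-3,-2];H^5)$ with force $f$ and $u^0(-3)=0$. Let $\Theta$ be a compact metric space, and let $(u_\theta)_{\theta\in\Theta}$ be whole-space solutions with force $f$, bounded in $C([-2,-\tau];H^5)$, such that $\theta\mapsto u_\theta(-2)$ is continuous in $L^2$.

Then for all $\eta>0$ and $d,x_*\in\R^3$ there are a body $\cB\subset B_1(x_*)$ and a continuous family $\xi_\theta\in C^\infty(\R)^3$, supported in $[-3,-2]$ and with $\int\xi_\theta\,dt=d$, such that every Leray--Hopf solution $u$ from rest with data $(\xi_\theta,f)$ satisfies
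\begin{equation}\label{close}
\sup_{-2\le t\le-\tau}\|u-u_\theta\|_2^2+\int_{-2}^{-\tau}\|\nabla(u-u_\theta)\|_2^2\,dt\le\eta^2 .
\end{equation}
\end{thm}

We measure forces by $\|f\|_{(k)}=\sum_{j\le k}\sup_t\|\partial_t^jf(t)\|_{H^k(\Omega)}$.

\begin{thm}\label{thm:small}
Let $k\in\mathbb N$, $\eps>0$ and $d\in\R^3$. There are a body $\cB$, a closed ball $B\subset\Omega$ and $T_0>0$ with the following property. For every $T\ge T_0$ there are $T$-periodic data $\xi,f$ of class $C^\infty$ with
\[
\int_0^T\xi\,dt=d,\qquad \|f\|_{(k)}\le\eps,
\]
for which \eqref{NS} has a time-periodic weak solution $u\notin L^\infty((-1,0)\times B)$. In each period $f$ acts for a total time of at most $5$. The solution has bounded kinetic energy, and on $[-3,0]$ it is a Leray--Hopf solution from rest.
\end{thm}

To remove the force we need the following hypothesis.

\begin{itemize}
\item[(H)] There are $\lambda>1$, an orthogonal matrix $O$ and a smooth unforced whole-space solution $U\not\equiv0$ on $(-\infty,0)\times\R^3$ with
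\[
U(t,x)=\lambda O^\top U(\lambda^2t,\lambda Ox),\qquad |U(t,x)|\le\frac{C}{|x|+\sqrt{-t}} .
\]
\end{itemize}

\begin{thm}\label{thm:zero}
Assume \textup{(H)}, and let $d\in\R^3$. There are a body $\cB$ disjoint from $\overline{B_4}$ and $T_0>0$ such that the following holds for $f=0$.
\begin{enumerate}
\item[(i)] For every $T\ge T_0$ there is a $T$-periodic $\xi\in C^\infty(\R)^3$ with $\int_0^T\xi\,dt=d$ for which \eqref{NS} has a time-periodic weak solution $u\notin L^\infty((-2,0)\times B_4)$.
\item[(ii)] There is $\xi\in C^\infty(\R)^3$, supported in $[-3,-2]$, for which \eqref{NS} has a Leray--Hopf solution from rest with $u\notin L^\infty((-2,0)\times B_4)$.
\end{enumerate}
\end{thm}

\begin{rem}
By weak--strong uniqueness (Lemma~\ref{lem:rel}), the data in Theorem~\ref{thm:small} and in Theorem~\ref{thm:zero}(ii) admit no strong solution from rest on $[-3,0]$. The motion is responsible for this. If $\xi=0$ and $\eps$ is below an absolute constant, the flow from rest is smooth on $[-3,0]$ for every body, by the iteration used in Lemma~\ref{lem:kato}.
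\end{rem}

\begin{rem}
According to \cite[Section 1.3]{LR}, Alp\"oge and Buckmaster have announced unforced Type~I blow-up through a backward discretely self-similar profile. We have seen neither the precise statement nor a proof, so (H) is an assumption here. For $O=I$, the pointwise bound in (H) follows from $U\in C((-\infty,0);L^q)$ for some $q\in[3,\infty)$; see \cite{CW}.
\end{rem}

\begin{rem}
Our bodies are specially constructed, and their motion is not along a fixed axis as in \cite{EK}. Time-periodic solutions need not be unique, and we do not exclude that a smooth one coexists with the singular one.
\end{rem}

\section{Preliminaries}\label{sec:prelim}

Let $H$, $V$ and $\dot V$ be the completions of the space $C^\infty_{0,\sigma}(\Omega)$ of solenoidal test fields in the norms $\|v\|_2$, $\|v\|_{H^1}$ and $\|\nabla v\|_2$. The space $V$ consists of all solenoidal fields in $H^1_0(\Omega)^3$; see \cite{GB}. We extend elements of these spaces to $\cB$ by zero, and solutions of \eqref{NS} by $\xi$. Norms and the inner product $(\cdot,\cdot)$ refer to $\R^3$ unless a set is indicated. In particular, Sobolev constants do not depend on the body. The Helmholtz projection in $\R^3$ is denoted by $P$.

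Let $\xi$ be smooth. A \emph{comparison field} is a solenoidal field $b$, Lipschitz in time with values in $H^1$, such that $b=\xi$ on $\cB$. Its residual is
\[
\langle\cR(b),\varphi\rangle=(\partial_tb+(b-\xi)\cdot\nabla b-f,\varphi)+(\nabla b,\nabla\varphi).
\]
For $v=u-b$, the weak form of \eqref{NS} reads
\begin{equation}\label{weak}
\frac d{dt}(v,\varphi)+(\nabla v,\nabla\varphi)+((v+b-\xi)\cdot\nabla v,\varphi)+(v\cdot\nabla b,\varphi)+\langle\cR(b),\varphi\rangle=0
\end{equation}
for all $\varphi\in C^\infty_{0,\sigma}(\Omega)$. We define the work and the energy defect by
\[
\cW(t)=-\int_{-3}^t\big[(v\cdot\nabla b,v)+\langle\cR(b),v\rangle\big]\,ds,\qquad
\cD(t)=\cW(t)-\tfrac12\|v(t)\|_2^2-\int_{-3}^t\|\nabla v\|_2^2\,ds .
\]

Suppose $\xi(-3)=0$ and $b(-3)=0$. We call $u$ a \emph{Leray--Hopf solution from rest} if $v\in C_w(H)\cap L^2(V)$ satisfies \eqref{weak}, $v(-3)=0$, and $\cD(t)\ge0$ for all $t$. Such solutions exist by Galerkin's method.

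Suppose $\xi$, $f$ and $b$ are $T$-periodic, with $b$ smooth and of bounded spatial support. We call $u$ a \emph{time-periodic weak solution} if $v\in L^2_{\rm loc}(\R;\dot V)$ is $T$-periodic, differs from its time mean by an element of $L^\infty(L^2)$, and satisfies \eqref{weak} and
\[
\int_{-3}^{T-3}\|\nabla v\|_2^2\,dt\le\cW(T-3).
\]
If $f\ne0$, we also require $v\in L^\infty(L^2)$.

Fix an absolute constant $c_0>0$ such that
\begin{equation}\label{hopf}
\|Z\|_3\le c_0\quad\Longrightarrow\quad|(v\cdot\nabla Z,v)|\le\tfrac14\|\nabla v\|_2^2\quad\text{for all }v\in V.
\end{equation}

\begin{lem}\label{lem:rel}
Let $u$ be a Leray--Hopf solution from rest. Then $\cD$ is the same for all comparison fields with $b(-3)=0$. If $b=Y+Z$ is such a field, with $\|Z(t)\|_3\le c_0$ and
\[
|\langle\cR(b),\varphi\rangle|\le f_1(t)\|\varphi\|_2+f_2(t)\|\nabla\varphi\|_2\qquad(\varphi\in V),
\]
then, with an absolute constant $C$,
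\[
\sup_t\big(\cD+\|u-b\|_2^2\big)+\int\|\nabla(u-b)\|_2^2\,dt
\le Ce^{C\int\|Y\|_\infty^2dt}\big(\|f_1\|_{L^1}^2+\|f_2\|_{L^2}^2\big).
\]
\end{lem}

\begin{proof}
We have
\[
-\cD(t)=\tfrac12\|v(t)\|_2^2+\int_{-3}^t\big[(\nabla u,\nabla v)+(\partial_tb+(u-\xi)\cdot\nabla b-f,v)\big]\,ds .
\]
Replacing $(b,v)$ by $(b+\psi,v-\psi)$ changes this by
\[
-(v(t),\psi(t))+\int_{-3}^t\big[(v,\partial_t\psi)-(\nabla u,\nabla\psi)-(\partial_tb+(u-\xi)\cdot\nabla u-f,\psi)\big]\,ds,
\]
which vanishes by \eqref{weak}. The integrand of $\cW$ is bounded by
\[
\|Y\|_\infty\|v\|_2\|\nabla v\|_2+\tfrac14\|\nabla v\|_2^2+f_1\|v\|_2+f_2\|\nabla v\|_2 .
\]
Since $\cD\ge0$, the estimate follows from Young's and Gronwall's inequalities.
\end{proof}

A \emph{local solution} in a cylinder is a solenoidal field that satisfies the unforced Navier--Stokes equations against solenoidal test fields and has finite energy
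\[
\cE(u)=\|u\|_{L^\infty L^2}^2+\|\nabla u\|_{L^2L^2}^2
\]
there. Put $Q_r(t,x)=(t-r^2,t)\times B_r(x)$. We use two known results that involve no pressure. Part (a) is due to \textsc{Wolf} \cite{W}; bounded local solutions satisfy his local energy inequality, with equality. Part (b) is due to \textsc{Serrin} \cite{Se62}.

\begin{lem}\label{lem:reg}
There is $\eps_0>0$ such that the following holds for every bounded local solution $u$ in $Q_r$ with $\cE(u)\le E$.
\begin{enumerate}
\item[(a)] If $\|u\|_{L^3(Q_r)}\le\eps_0r^{2/3}$, then $|u|\le C(r,E)$ in $Q_{r/2}$.
\item[(b)] If $|u|\le M$ in $Q_r$, then $|\nabla^ju|+|\partial_t\curl u|\le C(j,r,E,M)$ in $Q_{r/2}$ for all $j$.
\end{enumerate}
\end{lem}

Finally, we state the forced blow-up theorem of \cite{OAI} in the form of \cite[Corollary 1.3]{LR}.

\begin{thm}\label{thm:forced}
There are a force $\bar f\in C_0^\infty((0,\infty)\times\R^3)^3$ and a smooth whole-space solution $(\bar u,\bar p)$ on $[0,1)\times\R^3$ with force $\bar f$, supported in a fixed compact subset of $\R^3$, such that $\|\bar u(t)\|_\infty\to\infty$ as $t\uparrow1$.
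\end{thm}

\section{Stirring by a rigid body}

\subsection{The motion}

A cloud of density $\rho$ that travels along a path $\gamma$ will impart the impulse
\[
I(\gamma)=\int\rho(\cdot-\gamma(s))\,\gamma'(s)\,ds .
\]
This integral does not depend on the parametrization.

\begin{lem}\label{lem:loop}
Let $\theta\mapsto a_\theta$ be continuous from $\Theta$ to $L^2_\sigma(\R^3)$, and let $\sigma>0$. There are
\begin{itemize}
\item a function $\rho\in C_0^\infty(B_1(x_*))$ with $\rho\ge0$ and $\int\rho=1$, such that $\{\rho>0\}$ is an open cube, and
\item a continuous family $\gamma_\theta\in C^\infty([0,1])^3$ of paths that vanish near $0$ and $1$,
\end{itemize}
such that $\|I(\gamma_\theta)-a_\theta\|_2\le\sigma$ for all $\theta$.
\end{lem}

\begin{proof}
Curls of test fields are dense in $L^2_\sigma(\R^3)$. By a partition of unity on $\Theta$, the family $a_\theta$ is therefore uniformly approximated by combinations of finitely many such curls, with continuous coefficients. If the cube is small, mollification and Riemann sums approximate each of the finitely many potentials in $H^1$ by combinations of translates of $\rho$. Hence
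\[
\Big\|a_\theta-\sum_jc_j(\theta)\curl\big(\rho(\cdot-z_j)\,e^j\big)\Big\|_2\le\frac\sigma2
\]
with finitely many points $z_j$, unit vectors $e^j$ and continuous functions $c_j$.

Consider one term $c\curl(\rho(\cdot-z)e)$, and complete $e$ to a positive orthonormal basis $(e,e',e'')$. Let $\gamma_n$ run $n^2$ times around the ellipse
\[
s\mapsto z+\frac1n\Big(e'\cos s+\frac c\pi\,e''\sin s\Big).
\]
Taylor's formula gives, in $L^2$ and uniformly for bounded $c$,
\[
I(\gamma_n)=c\,\big(e'\partial_{e''}\rho-e''\partial_{e'}\rho\big)(\cdot-z)+O(1/n)=c\curl(\rho(\cdot-z)e)+O(1/n).
\]
The starting point $z+e'/n$ does not depend on $c$. Join it to the origin by a segment that is traversed once in each direction, which does not change $I$. For large $n$, concatenate these loops and parametrize the result with a pause at every corner.
\end{proof}

\subsection{The body}

\begin{lem}\label{lem:body}
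Let $m$ be a positive multiple of a function $\rho$ as in Lemma~\ref{lem:loop}, and let $\eps>0$. There are a body $\cB\subset B_1(x_*)$ and linear maps $e\mapsto We$ and $\varphi\mapsto S\varphi$, defined for $e\in\R^3$ and for solenoidal $\varphi\in C^1_b(\R^3)^3$, with the following properties. The fields $We\in C^\infty$ and $S\varphi\in H^1$ are solenoidal and supported in $B_1(x_*)$. On $\cB$ we have $We=e$ and $S\varphi=\varphi$. Moreover,
\begin{gather}
\|We\|_4\le\eps|e|,\qquad|(\nabla We,\nabla w)+(me,w)|\le\eps|e|\,\|\nabla w\|_2\quad(w\in V),\label{estW}\\
\|S\varphi\|_4\le\eps\|\varphi\|_{C^1},\qquad\|\nabla S\varphi\|_2\le C\|m\|_1^{1/2}\|\varphi\|_{C^1},\label{estS}
\end{gather}
where $C$ is an absolute constant.
\end{lem}

\begin{proof}
\emph{The balls.} Divide the cube $\{m>0\}$ into cubes $C_i$ of small side $h$ with centres $x_i$, and put
\[
a_i=\frac1{6\pi}\int_{C_i}m\,dx .
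\]
Then $0<a_i\le Ch^3$. Let $\zeta$ be smooth, with $\zeta=1$ on $[0,1]$ and $\zeta=0$ on $[2,\infty)$. With $r=|x-x_i|$, set
\[
W_ie=\curl\big(\zeta(8r/h)\,\phi_i(r)\,e\times(x-x_i)\big),\qquad
\phi_i(r)=\begin{cases}\frac12,&r\le a_i,\\[2pt] \frac{3a_i}{4r}-\frac{a_i^3}{4r^3},&r\ge a_i.\end{cases}
\]
This field equals $e$ for $r\le a_i$. For $a_i<r<h/8$ it is Stokes' flow around a translating ball, with pressure $q_i=\frac32a_i\,e\cdot(x-x_i)r^{-3}$.

Define $R_i=\Delta W_ie-\nabla(\zeta(8r/h)q_i)$ for $r>a_i$. This field is supported in $\{h/8\le r\le h/4\}$ and bounded by $Ca_ih^{-3}|e|\le C|e|$. The divergence theorem and Stokes' drag formula give $\int R_i=6\pi a_ie$. Thus $me-R_i$ is bounded and has mean zero on $C_i$. Put $W_0=\sum W_i$. For solenoidal $w\in H^1$ vanishing on the balls $B_{a_i}(x_i)$, Poincar\'e's inequality yields
\[
|(\nabla W_0e,\nabla w)+(me,w)|=\Big|\sum_i\int_{C_i}(me-R_i)\cdot w\,dx\Big|\le Ch|e|\,\|\nabla w\|_2 .
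\]
Also $\|W_0e\|_4^4\le C\sum a_i^3|e|^4\le Ch^6|e|^4$. Since $\phi_i\in C^{1,1}$, we can replace it by a smooth function that equals $\frac12$ near $[0,a_i]$, with an arbitrarily small change of $W_0$ in $H^1$.

The Poincar\'e potential
\begin{equation}\label{poinc}
A_i\varphi(x)=\int_0^1s\,\varphi(x_i+s(x-x_i))\,ds\times(x-x_i)
\end{equation}
satisfies $\curl A_i\varphi=\varphi$. Put $S_0\varphi=\sum_i\curl\big(\zeta(r/2a_i)A_i\varphi\big)$. The $i$-th term equals $\varphi$ for $r\le2a_i$ and vanishes for $r\ge4a_i$. It is bounded by $C\|\varphi\|_{C^1}$, and its gradient by $Ca_i^{-1}\|\varphi\|_{C^1}$. As $\sum a_i=\|m\|_1/6\pi$, the maps $W_0$ and $S_0$ satisfy \eqref{estW} and \eqref{estS} with $\eps/2$ if $h$ is small. We fix such an $h$.

\emph{The wires.} Join neighbouring centres by segments that form a spanning tree of the grid. Let $Z$ be one of the fields $e-W_0e$ and $\varphi-S_0\varphi$. It is solenoidal, of class $C^1$, and zero on fixed balls slightly larger than the $B_{a_i}(x_i)$.

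For each segment choose coordinates in which it is $\{x'=0,\ 0\le x_3\le h\}$, where $x'=(x_1,x_2,0)$. With $D_s=\operatorname{diag}(s,s,1)$, the homotopy formula shows that
\[
A'Z(x)=\int_0^1D_s\big(Z(D_sx)\times x'\big)\,ds
\]
satisfies $\curl A'Z=Z$. This potential vanishes on the balls at the two ends, and $|A'Z|/|x'|+|\nabla A'Z|\le C\|Z\|_{C^1}$ near the segment. The function $\zeta_\kappa=1-\zeta(\log|x'|/\log\kappa)$ equals $1$ for $|x'|\le\kappa^2$ and $0$ for $\kappa\le|x'|\le1$. Restrict $\curl(\zeta_\kappa A'Z)$ to the tube of radius $\kappa$ around the segment, and let $T_\kappa Z$ be the sum of these fields over all segments.

For small $\kappa$ the tubes meet only inside the balls. Hence $T_\kappa Z$ is solenoidal and equals $Z$ in a neighbourhood of the balls and segments that does not depend on $Z$. The $L^2$ norms of $\nabla\zeta_\kappa$ and $|x'|\nabla^2\zeta_\kappa$ on a tube are $O(|\log\kappa|^{-1/2})$. Therefore
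\[
\|T_\kappa Z\|_{H^1}\le C(h)|\log\kappa|^{-1/2}\|Z\|_{C^1}.
\]
For small $\kappa$, put $We=W_0e+T_\kappa(e-W_0e)$ and $S\varphi=S_0\varphi+T_\kappa(\varphi-S_0\varphi)$. Let $\cB$ be a sufficiently thin smooth regular neighbourhood of the tree of balls and segments. It is diffeomorphic to a ball.
\end{proof}

\subsection{Comparison with the whole-space flow}

\begin{proof}[Proof of Theorem~\ref{thm:stir}]
Let $M$ bound $u^0$ and all $u_\theta$ in $C(H^5)$, and put $a_\theta=u_\theta(-2)-u^0(-2)$. We choose a small $\sigma$, then a large integer $K$ and a small $\delta$, and finally a small $\eps$. All estimates are uniform in $\theta$.

Take $\rho$ and $\gamma_\theta$ from Lemma~\ref{lem:loop}, and set $m=\rho/K$. The position $X(t)$ of the body is defined as follows. During $(-3,-\frac52)$ it moves from $-d$ to $0$ along a fixed smooth path. During $I_\delta=[-2-\delta,-2]$ it runs $K$ times through $\gamma_\theta$. At all other times it is at rest. Let $\xi=\xi_\theta=X'$. For $t\in I_\delta$ put
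\[
J(t)=\int_{-2-\delta}^tm(\cdot-X(s))\,\xi(s)\,ds .
\]
Then $J(-2)=I(\gamma_\theta)$, and $\|J(t)\|_{H^5}$ is at most $\|\rho\|_{H^5}$ times the length of $\gamma_\theta$. Define
\[
\bar Y(t)=\begin{cases}u^0(t),&t\le-2-\delta,\\[2pt]
u^0(t)+PJ(t)+\dfrac{t+2+\delta}{\delta}\big(a_\theta-PJ(-2)\big),&t\in I_\delta,\\[4pt]
u_\theta(t),&t\ge-2,\end{cases}
\]
and $Y(t,x)=\bar Y(t,x+X(t))$. The field $Y$ is Lipschitz in time with values in $H^3$, and it vanishes for $t\le-\frac52$. It is bounded in $H^5$ by a constant $M_1$ that does not depend on $K$ or $\delta$. If $\delta M_1^2\le1$, then $\int\|Y\|_\infty^2\,dt\le C(M)$.

Let
\[
G=\partial_tY-\xi\cdot\nabla Y-\Delta Y+Y\cdot\nabla Y-f-m\xi .
\]
For $t\le-\frac52$ we have $G=-m\xi$. On $I_\delta$ the derivative of $PJ$ cancels $P(m\xi)$. At all other times $PG=0$. Hence
\[
\|PG\|_{L^1L^2}\le C(\rho,d)K^{-1}+\sigma+C(M_1,f)\,\delta .
\]
Now take $\cB$, $W$ and $S$ from Lemma~\ref{lem:body}. Then $b=Y+Z$ with $Z=W\xi-SY$ is a comparison field. For $\varphi\in V$,
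\begin{align*}
\langle\cR(b),\varphi\rangle={}&(PG,\varphi)+\big[(\nabla W\xi,\nabla\varphi)+(m\xi,\varphi)\big]-(\nabla SY,\nabla\varphi)\\
&+(\partial_tZ,\varphi)-((Y+Z-\xi)\cdot\nabla\varphi,Z)-(Z\cdot\nabla\varphi,Y).
\end{align*}
By \eqref{estS} we have $\|\nabla SY\|_2\le CK^{-1/2}M_1$. The fields $Z$ and $\partial_tZ$ are supported in $B_1(x_*)$ and are $O(\eps)$ in $L^\infty L^4$, because $\xi$ and $Y$ do not depend on $\eps$. Together with \eqref{estW}, this shows that the bracket and the second line contribute $O(\eps)$ to $f_1$ and $f_2$ in Lemma~\ref{lem:rel}. With the parameters chosen in the stated order, the quantity
\begin{equation}\label{relsmall}
\sup_{-3\le t\le-\tau}\big(\cD+\|u-b\|_2^2\big)+\int_{-3}^{-\tau}\|\nabla(u-b)\|_2^2\,dt
\end{equation}
is therefore as small as we like. For $t\ge-2$ we have $b-u_\theta=-Su_\theta$, which is small in $H^1$. This proves \eqref{close}.
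\end{proof}

\begin{rem}\label{rem:work}
The proof gives two further facts. First, the smooth comparison field $b_\theta=W\xi_\theta$ satisfies $\|b_\theta(t)\|_3\le c_0$ if $\eps$ is small. Second, for $f=0$ we can arrange that the work computed with $b_\theta$ obeys
\begin{equation}\label{work}
\cW(-2)\le\tfrac12\|u_\theta(-2)\|_2^2+1 .
\end{equation}
Indeed, $\cW(-2)=\cD(-2)+\frac12\|v(-2)\|_2^2+\int_{-3}^{-2}\|\nabla v\|_2^2\,dt$ with $v=(u-b)+Y-SY$. Now $Y$ vanishes before $I_\delta$, and \eqref{relsmall}, $\delta M_1^2$ and $\|SY\|_{H^1}$ are all small.
\end{rem}

\section{Singularities with a small force}

\subsection{Estimates that do not depend on the body}

The body in Theorem~\ref{thm:stir} depends on the accuracy $\eta$. We therefore need smoothing estimates that are uniform in the body. They follow from the Fujita--Kato method in general domains; compare \cite[Chapter V]{So}.

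\begin{lem}\label{lem:kato}
Let $k\in\mathbb N$, and let $a\in C^\infty([-2,1]\times\R^3)^3$ be solenoidal with spatial support in $B_R$. There are constants $c,C>0$, depending only on $k$, $R$ and $a$, with the following property. Let $\overline{B_{R+2}}\subset\Omega$, $s\in[-2,-1]$ and $w_0\in V$ with $\|w_0\|_{H^1}\le c$. Then the problem
\[
\partial_tw-\Delta w+\Div(w\otimes w+a\otimes w+w\otimes a)+\nabla q=0,\qquad w(s)=w_0,
\]
has a solution $w\in C([s,1];H\cap L^4)\cap L^2(s,1;V)$ that is smooth for $t>s$ and satisfies
\[
\|w\|_{C^k([-3/4,1]\times\overline{B_{R+1}})}\le C\|w_0\|_{H^1},\qquad
\|w\|_{C^k([-3/4,1];H^k(\Omega))}\le C_{\cB}\|w_0\|_{H^1}.
\]
Only the constant $C_\cB$ depends on the body.
\end{lem}

\begin{proof}
Shift time so that $s=0$. Let $A$ be the Stokes operator in $H$, and let $D=D((1+A)^{3/8})$. Interpolation between $H\subset L^2$ and $V\subset L^6$ gives $\|v\|_4\le C\|v\|_D$. Regard $\Div F$ as an element of $V'$ and put $\Gamma(t)F=e^{-tA}\Div F$. By the spectral theorem,
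\[
\|(t\partial_t)^j\Gamma(t)F\|_D\le C_jt^{-7/8}\|F\|_2,\qquad\|(t\partial_t)^je^{-tA}w_0\|_D\le C_j\|w_0\|_D
\]
for $0<t\le3$. None of these constants depends on $\Omega$.

The substitution $t'=t\sigma$ shows that $\Phi(t)=\int_0^t\Gamma(t-t')F(t')\,dt'$ satisfies
\[
\sum_{j\le n}\|(t\partial_t)^j\Phi(t)\|_D\le C_n\int_0^t(t-t')^{-7/8}\sum_{j\le n}\|(t'\partial_{t'})^jF(t')\|_2\,dt'.
\]
We solve the integral equation for $w$ in the norm $\sum_{j\le n}\sup_te^{-\mu t}\|(t\partial_t)^jw\|_D$. For large $\mu=\mu(n,a)$ the terms containing $a$ define an operator of norm at most $\frac12$, and the quadratic term is bounded. The contraction principle gives a solution of norm at most $C\|w_0\|_{H^1}$ if $w_0$ is small. The same argument works for every $n$ on short intervals without smallness. Thus $w$ is $C^\infty$ in time with values in $D$ for $t>0$.

Now regard the equation and its time derivatives as stationary Stokes systems. The interior $L^q$ estimates without pressure \cite{ST} in $B_{R+2}$ lead from $L^4$ to $H^1$, then to $W^{1,3}$, and on to any order. Each step uses one time derivative, so the first bound follows for large $n=n(k)$. The second follows in the same way from the estimates up to the boundary in a smooth exterior domain \cite{GB,So}.
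\end{proof}

\subsection{Proof of Theorem~\ref{thm:small}}

\emph{Step 1: The target.} With $\bar u$ and $\bar f$ from Theorem~\ref{thm:forced} and a small $\ell>0$, put
\[
u_*(t,x)=\ell\,\bar u(1+\ell^2t,\ell x),\qquad f_*(t,x)=\psi(t)\,\ell^3\bar f(1+\ell^2t,\ell x).
\]
Here $\psi\in C_0^\infty(-\frac52,1)$ equals $1$ on $[-2,0]$. Then $u_*$ is a whole-space solution on $[-2,0)$ with force $f_*$, and it blows up at $t=0$. Every norm $\|\partial_t^jf_*\|_{L^\infty H^i}$ is $O(\ell^{3/2})$. Fix $\ell$ so small that $\|f_*\|_{(k)}\le\eps/2$ and that the solution $u^0$ required in Theorem~\ref{thm:stir} exists. Choose $R$ such that $u_*$, its pressure and $f_*$ are supported in $B_R$.

Apply Theorem~\ref{thm:stir} to the single solution $u_*$, with force $f_*$, $\tau=1$, $|x_*|=R+4$ and a small $\eta$. Let $u$ be a Leray--Hopf solution from rest. By \eqref{close} there is $s\in(-2,-1)$ such that $w_0=u(s)-u_*(s)$ lies in $V$ and $\|w_0\|_{H^1}\le2\eta$. We keep $u$ on $[-3,s]$ and redefine it afterwards.

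\emph{Step 2: Cancelling the error.} Let $\zeta(t)$ be smooth, with $\zeta=1$ for $t\le-\frac34$ and $\zeta=0$ for $t\ge-\frac12$. Let $w$ be given by Lemma~\ref{lem:kato} with $a=\zeta u_*$ and with $2k+3$ in place of $k$. Let $A_0w$ be the potential \eqref{poinc} centred at the origin, and let $\chi\in C_0^\infty(B_{R+1})$ equal $1$ on $B_R$. Put
\[
\pi=(1-\zeta)\curl(\chi A_0w),\qquad\hat w=w-\pi .
\]
On $B_R$ we have $\hat w=\zeta w$, so $u_*\otimes\hat w=a\otimes w$. Consequently $u:=u_*+\hat w$ solves \eqref{NS} on $[s,0)$ with the force $f=f_*+\psi g$, where
\[
g=-\partial_t\pi+\Delta\pi+\hat w\cdot\nabla\hat w-w\cdot\nabla w .
\]
The field $g$ does not contain $u_*$. It is smooth up to $t=1$ and supported in $[-\frac34,1]\times\overline{B_{R+1}}$. Lemma~\ref{lem:kato} gives $\|\psi g\|_{(k)}\le C\eta$ with $C$ independent of the body. Hence $\|f\|_{(k)}\le\eps$ for small $\eta$.

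Since $u=u_*$ in $(-\frac12,0)\times B_R$, the solution is unbounded there. On compact subintervals of $[s,0)$ it lies in $L^\infty L^4$ and satisfies the energy equality. It thus has a weak limit in $H$ at $t=0$. We continue it from this limit as a Leray--Hopf solution.

\emph{Step 3: Return to rest.} For $t\ge1$ the data vanish, and $\int_1^\infty\|\nabla u\|_2^2\,dt<\infty$. We argue as in \cite{Ma}. Testing with the backward Stokes evolution of $\varphi\in V$ gives, for $t>t'\ge1$,
\[
|(u(t),\varphi)|\le\|e^{-(t-t')A}u(t')\|_2\|\varphi\|_2+C\|\varphi\|_{H^1}\int_{t'}^\infty\|\nabla u\|_2^2\,ds .
\]
Hence $\|u(t)\|_{V'}\to0$. Since $\|u\|_2^2\le\|u\|_{V'}\|u\|_{H^1}$, there are times $s'>1$ at which $\|u(s')\|_{H^1}$ is arbitrarily small.

From such a time on, continue by the solution $w'$ of Lemma~\ref{lem:kato} with $a=0$, shifted in time. Multiply it by a smooth function $\phi(t)$ that drops from $1$ to $0$ in $(s'+1,s'+2)$. This requires the force $\phi'w'+(\phi^2-\phi)\,w'\cdot\nabla w'$. The body is now fixed, so the second bound of the lemma makes this force as small as we like in $\|\cdot\|_{(k)}$. Taking $\eta$ smaller in Step 2 if necessary, we keep $\|f\|_{(k)}\le\eps$ for the total force.

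The resulting solution and its data vanish for $t\le-3$ and for $t\ge s'+2$. Each piece satisfies the energy inequality from its initial time, so $\cD\ge0$ throughout. For any $T\ge s'+5$ we extend everything periodically.\qed

\section{Singularities without force}

We assume (H) throughout this section.

\subsection{The stable manifold}

Let $\cX=L^6_\sigma(\R^3)$, $t_n=-2\lambda^{-2n}$ and $U_0=U(t_0)$. Uniqueness and self-similarity imply $U_0\ne0$. The rescaling $\Sigma v(x)=\lambda^{-1}Ov(\lambda^{-1}O^\top x)$ satisfies
\[
\|\Sigma v\|_6=\lambda^{-1/2}\|v\|_6,\qquad\Sigma^nU(t_n)=U_0 .
\]
For $\kappa=(h,g)\in L^{16}(L^6\times\cX)$ we consider mild solutions $v\in C(\cX)$ of
\begin{equation}\label{pert}
\partial_tv-\Delta v+P\Div\big((v+h)\otimes(v+h)\big)=g .
\end{equation}

\begin{lem}\label{lem:manifold}
There are a splitting $\cX=\cX^u\oplus\cX^s$ with $\dim\cX^u<\infty$, an equivalent norm $|y|=\max(|y^u|,|y^s|)$, numbers $\beta\in(\lambda^{-3/8},1)$ and $r,r_1,\alpha,C>0$, and a compact subset $\cA$ of a finite-dimensional subspace of $C^\infty_{0,\sigma}(\R^3)$, such that the following holds for every $N$. We write
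\[
y_n(v)=\beta^{-n}\big(\Sigma^nv(t_n)-U_0\big),\qquad\Theta=\{\theta\in\cX^u:|\theta|\le r/2\}.
\]
\begin{enumerate}
\item[(i)] There is a Lipschitz map $\Psi(z,\kappa)\in\cX^u$ with $|\Psi|\le r/10$, defined for $z\in\cX^s$ with $|z|\le r/2$ and for $\|\kappa\|_{L^{16}(t_N,0;L^6)}\le r_1$. If $v$ solves \eqref{pert} on $[t_N,0)$ and $y_N^u(v)=\Psi(y_N^s(v),\kappa)$, then $\|v(t_n)\|_6\to\infty$.
\item[(ii)] There are unforced whole-space solutions $(u_\theta)_{\theta\in\Theta}$, bounded in $C([-2,t_{N+1}];H^5)$, such that $u_\theta(-2)\in\cA$ depends continuously on $\theta$, and
\[
y_N^u(u_\theta)=\theta,\qquad|y_N^s(u_\theta)|\le\tfrac{3r}{10},\qquad\|u_\theta(t)-U(t)\|_6\le C|t|^{-1/4+\alpha}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
We have $\|e^{t\Delta}P\Div F\|_6\le Ct^{-3/4}\|F\|_3$, and $t^{-3/4}\in L^{8/7}(0,1)$. The integral form of \eqref{pert} is therefore a continuous polynomial equation in $C([t_0,t_1];\cX)$. Its solutions are unique, and its linearization is an invertible Volterra equation. By the implicit function theorem, $\Sigma v(t_1)$ is a smooth function of $w=v(t_0)-U_0$ and $\kappa$ near zero:
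\[
\Sigma v(t_1)=U_0+Lw+\mathcal N(w,\kappa),\qquad\mathcal N(0,0)=0,\quad D_w\mathcal N(0,0)=0 .
\]
The operator $L$ is the sum of $\Sigma e^{(t_1-t_0)\Delta}$, which has norm at most $\lambda^{-1/2}$, and a Duhamel integral. For $s<t_1$ the operator
\[
w\mapsto e^{(t_1-s)\Delta}P\Div\big(U(s)\otimes w+w\otimes U(s)\big)
\]
is compact on $\cX$, because $U(s)$ is bounded and vanishes at infinity and the convolution kernel is integrable. Its norm is integrable in $s$. The Duhamel integral is thus compact, and $L$ has essential spectral radius at most $\lambda^{-1/2}$.

Choose $\beta\in(\lambda^{-3/8},1)$ such that $L$ has no spectrum of modulus $\beta$. Then $M=L/\beta$ is hyperbolic with finite-dimensional unstable space. In an equivalent norm, its stable and unstable parts satisfy $|M_s|,|M_u^{-1}|\le1-c$ for some $c>0$.

Rescaling $[t_n,t_{n+1}]$ to $[t_0,t_1]$ turns $\kappa$ into $\kappa_n(t)=(\Sigma^nh,\lambda^{-2n}\Sigma^ng)(\lambda^{-2n}t)$, and $\|\kappa_n\|\le\lambda^{-3n/8}\|\kappa\|\le\beta^n\|\kappa\|$. The sequence $y_n$ obeys
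\[
y_{n+1}=My_n+F_n(y_n),\qquad F_n(y)=\beta^{-n-1}\mathcal N(\beta^ny,\kappa_n).
\]
Fix $r$ and then $r_1$ so small that, for $|y|\le r$ and $\|\kappa\|\le r_1$, every $F_n$ has Lipschitz constant at most $c/20$ and satisfies $|F_n|\le cr/10$.

(i) The system
\[
y_n^s=M_s^{n-N}z+\sum_{j=N}^{n-1}M_s^{n-1-j}F_j^s(y_j),\qquad y_n^u=-\sum_{j\ge n}M_u^{n-1-j}F_j^u(y_j)\qquad(n\ge N)
\]
is a fixed-point equation for a contraction of the set $\{\sup_n|y_n|\le r\}$. It depends on $(z,\kappa)$ in a Lipschitz way. Put $\Psi(z,\kappa)=y_N^u$, so that $|\Psi|\le r/10$. If $v$ is as in (i), uniqueness gives $y_n(v)=y_n$ for all $n\ge N$. Hence $\lambda^{-n/2}\|v(t_n)\|_6\to\|U_0\|_6>0$.

(ii) Since $C^\infty_{0,\sigma}$ is dense in $\cX$, there is a linear map $\iota\colon\cX^u\to C^\infty_{0,\sigma}$ with $(\iota y)^u=y$ and $|(\iota y)^s|\le|y|/10$. There is also $a_*\in C^\infty_{0,\sigma}$ with $a_*-U_0\in\cX^s$ and $|a_*-U_0|\le r/10$. Put $\cA=\{a_*+\iota y:|y|\le r\}$. For $\kappa=0$ and $0\le n\le N$ consider
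\begin{align*}
y_n^s&=M_s^n\big(a_*-U_0+(\iota y_0^u)^s\big)+\sum_{j<n}M_s^{n-1-j}F_j^s(y_j),\\
y_n^u&=M_u^{n-N}\theta-\sum_{j=n}^{N-1}M_u^{n-1-j}F_j^u(y_j).
\end{align*}
This is again a contraction of $\{\sup_n|y_n|\le r\}$. Its fixed point is continuous in $\theta$ and has $|y_n^s|\le3r/10$.

Let $u_\theta$ be the solution with initial value $U_0+y_0=a_*+\iota y_0^u\in\cA$. It exists up to $t_{N+1}$, and $\|u_\theta-U\|_6\le C\lambda^{n/2}\beta^n$ on $[t_n,t_{n+1}]$. This is the last estimate in (ii), with $\beta=\lambda^{-2\alpha}$. The bound in $H^5$ follows from the bound in $L^6$ by persistence of regularity.
\end{proof}

\subsection{A local criterion}

Put $Q=(-2,0)\times B_4$ and $E=2\max_{a\in\cA}\|a\|_2^2+4$. Given $N$, let $\tau=-t_{N+1}$ and $Q^\tau=(-2,-\tau)\times B_4$. We consider fields $u$ on $Q$ with
\begin{equation}\label{adm}
\cE(u)\le E,\qquad\|u-u_\theta\|_{L^3(Q^\tau)}\le\eta .
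\end{equation}

\begin{prop}\label{prop:crit}
There are $N$, $\eta>0$ and a continuous map $\Lambda\colon\Theta\times L^3(Q)\to\Theta$ such that every local solution $u$ in $Q$ that satisfies \eqref{adm} and $\Lambda(\theta,u)=\theta$ for some $\theta\in\Theta$ is unbounded.
\end{prop}

\begin{proof}
Let $\mathcal K$ be the set of pairs $(\theta,u)$ for which $u$ is a \emph{bounded} local solution satisfying \eqref{adm}. We choose $N$ large and then $\eta$ small. In Steps 1 and 2 the constants depend on neither.

\emph{Step 1: Bounds away from the origin.} For $|x|\ge1$ and $\varrho\le\frac12$, Lemma~\ref{lem:manifold}(ii), H\"older's inequality and (H) give
\[
\varrho^{-2/3}\|u_\theta\|_{L^3((-2\varrho^2,-\tau)\times B_\varrho(x))}\le C(\varrho^{2\alpha}+\varrho).
\]
Fix $\varrho$ such that the right-hand side is at most $\eps_0/3$. By interpolation,
\[
\|u\|_{L^3((-\tau,0)\times B_4)}\le CE^{1/2}\tau^{1/12}.
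\]
For large $N$ and small $\eta$, Lemma~\ref{lem:reg} thus applies to $u$ in $Q_\varrho(0,x)$ whenever $(\theta,u)\in\mathcal K$ and $1\le|x|\le3$. On the annulus $\mathsf A=\{\frac32\le|x|\le\frac52\}$ we obtain
\begin{equation}\label{annulus}
\|u(t)\|_{C^3(\mathsf A)}\le C\qquad\text{for a.e. }t\in(t_N,0).
\end{equation}
Lemma~\ref{lem:reg}(a) also applies to $u_\theta$ in $Q_\varrho(t_N,x)$ for all $|x|\ge1$. Together with the energy bound, it gives
\begin{equation}\label{tail}
\|u_\theta(t_N)\|_{L^6(|x|\ge1)}\le C .
\end{equation}

\emph{Step 2: Localization.} Let $\chi\in C_0^\infty(B_{5/2})$ equal $1$ on $B_{3/2}$. Let $\mathsf B=\curl(-\Delta)^{-1}$, which maps $L^2$ to $\cX$. With $\omega=\curl u$, define
\begin{align*}
v[u]&=\mathsf B(\chi\omega),\qquad h=\chi u-v[u]=\mathsf B(\nabla\chi\times u)-\nabla(-\Delta)^{-1}(\nabla\chi\cdot u),\\
g&=\mathsf B\big(\chi\Delta\omega-\Delta(\chi\omega)+\nabla\chi\times(u\cdot\nabla u)\big)+P\big(\Div(\chi^2u\otimes u)-\chi\,u\cdot\nabla u\big).
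\end{align*}
By the vorticity equation and the identity $\mathsf B\curl=P$, the field $v[u]$ solves \eqref{pert} with $\kappa[u]=(h,g)$. It is continuous in $\cX$ by Lemma~\ref{lem:reg}(b), and hence a mild solution.

The pair $\kappa[u]$ depends only on $u$ and its first two spatial derivatives in $\mathsf A$. By \eqref{annulus},
\[
\|\kappa[u]\|_{L^{16}(t_N,0;L^6)}\le C|t_N|^{1/16}\le r_1
\]
for large $N$. Interpolation between $L^3(\mathsf A)$ and $C^3(\mathsf A)$ shows that $\kappa$ is uniformly continuous on $\mathcal K$ with respect to the norm of $L^3(Q)$.

The formula for $h$ and \eqref{tail} give $\|(v[u_\theta]-u_\theta)(t_N)\|_6\le C$. Therefore
\[
|y_N(v[u_\theta])-y_N(u_\theta)|\le C\beta^{-N}\lambda^{-N/2}\le r/10
\]
for large $N$. We now fix $N$.

\emph{Step 3: The state at time $t_N$.} The solutions $u_\theta$ are uniformly bounded in $Q^\tau$. Choose $\varrho'$ small and then $\eta$ small. Then Lemma~\ref{lem:reg} applies to $u$ and to $u_\theta$ in the cylinders $Q_{\varrho'}(t_N+\varrho'^2/32,x)\subset Q^\tau$ with $|x|\le3$. The vorticities are thus Lipschitz continuous in a fixed neighbourhood of $\{t_N\}\times\overline{B_{5/2}}$, with a constant that does not depend on $\eta$.

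By mollification, $\chi\omega(t_N)\in L^2$ depends uniformly continuously on the velocity in $L^3(Q^\tau)$ within this class. The same then holds for $y[u]:=y_N(v[u])$. After decreasing $\eta$ we have
\[
|y[u]-y_N(u_\theta)|\le r/5\qquad\text{on }\mathcal K .
\]

\emph{Step 4: The map $\Lambda$.} On $\mathcal K$ we have $|y[u]^s|\le r/2$, so we may define
\[
\Lambda(\theta,u)=\theta-y[u]^u+\Psi\big(y[u]^s,\kappa[u]\big).
\]
This map is uniformly continuous, and $|\Lambda|\le r/5+r/10<r/2$. It extends continuously to the closure of $\mathcal K$. By Tietze's theorem and a retraction onto $\Theta$, it extends further to a continuous map $\Theta\times L^3(Q)\to\Theta$.

Suppose $(\theta,u)\in\mathcal K$ and $\Lambda(\theta,u)=\theta$. Lemma~\ref{lem:manifold}(i) gives $\|v[u](t_n)\|_6\to\infty$. This is impossible, since $v[u]=\chi u-h$ is bounded in $L^6$.
\end{proof}

\subsection{Long periods}

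Fix $N$, $\eta$ and $\Lambda$ as in Proposition~\ref{prop:crit}. Apply Theorem~\ref{thm:stir} and Remark~\ref{rem:work} to the family $(u_\theta)$, with $f=0$ and $|x_*|=6$. We obtain a body, motions $\xi_\theta$ and fields $b=b_\theta$ such that every Leray--Hopf solution from rest satisfies \eqref{work} and
\begin{equation}\label{half}
\|u-u_\theta\|_{L^3(Q^\tau)}\le\eta/2 .
\end{equation}
From now on, constants may depend on the body and the motions, but not on $T$, $n$ or $\theta$.

Choose finite-dimensional spaces $V_1\subset V_2\subset\dots\subset C^\infty_{0,\sigma}(\Omega)$ such that every test field is a $C^1$ limit of elements of $\bigcup V_n$ with supports in a common compact set. A \emph{Galerkin solution} is a function $v$ with values in $V_n$ that satisfies \eqref{weak} for all $\varphi\in V_n$. The residual $\cR(b)$ is smooth and supported in $[-3,-2]\times\overline{B_1(x_*)}$. By \eqref{hopf},
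\begin{equation}\label{gal}
\frac d{dt}\|v\|_2^2+\|\nabla v\|_2^2\le C_0\mathbf 1_{[-3,-2]}(t).
\end{equation}

We have no uniform bound for the kinetic energy of periodic Galerkin solutions. We compare them instead with their own value at a quiet time.

\begin{lem}\label{lem:long}
There are $T_0$ and $n_0$ such that the following holds for $T\ge T_0$, $n\ge n_0$ and $\theta\in\Theta$. Every Galerkin solution on $[-T,0]$ with $v(-T)=v(0)$ satisfies \eqref{adm} on $Q$. So does the Galerkin solution with $v(-3)=0$.
\end{lem}

\begin{proof}
In the periodic case \eqref{gal} gives $\int_{-T}^0\|\nabla v\|_2^2\,dt\le C_0$. Hence there is $s\in[-T,-3]$ such that $z=v(s)$ satisfies
\[
|s|\,\|\nabla z\|_2^2\le\sigma^2:=C_0/\log(T/3).
\]
We may assume $\sigma\le1$. If $v(-3)=0$, take $s=-3$, $z=0$ and $\sigma=0$.

Put $w=v-z$ and $\mu=\sup_{[s,0]}\|w\|_2$, and extend $\cW$ by zero to $t\le-3$. Testing with $w$ gives
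\begin{multline*}
\tfrac12\|w(t)\|_2^2+\int_s^t\|\nabla v\|_2^2-\cW(t)\\
=\int_s^t\big[(\nabla v,\nabla z)+(v\cdot\nabla b,z)+\langle\cR(b),z\rangle-((b-\xi)\cdot\nabla z,w)-(v\cdot\nabla z,w)\big].
\end{multline*}
The first three terms on the right contribute at most $C\sigma$, and the fourth at most $C\sigma\mu$. Since $\int_s^0\|\nabla w\|_2^2\,dt\le C$, the last term contributes at most
\[
C\|\nabla z\|_2\,\mu^{1/2}\int_s^0\|\nabla v\|_2\|\nabla w\|_2^{1/2}\,dt\le C\|\nabla z\|_2\,|s|^{1/4}\mu^{1/2}\le C\sigma\mu^{1/2}.
\]
As $|\cW|\le C$, we obtain first $\mu\le C$ and then
\begin{equation}\label{almost}
\tfrac12\|v(t)-z\|_2^2+\int_s^t\|\nabla v\|_2^2\le\cW(t)+C\sigma\qquad(s\le t\le0).
\end{equation}

Suppose the lemma fails along a sequence with $T_j,n_j\to\infty$ and $\theta_j\to\theta$. Then $z_j\to0$ in $\dot V$, and $w_j(-3)\to0$ in $H$ by \eqref{almost}. On $[-3,0]$ the $w_j$ are bounded in $L^\infty(H)\cap L^2(V)$. For each $\varphi\in\bigcup V_n$ the functions $(w_j,\varphi)$ are equicontinuous. A subsequence therefore converges to some $v$, weakly in $H$ at every time, weakly in $L^2(V)$, and strongly in $L^3$ on bounded sets.

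Since $b$ has bounded support, $\cW_j(t)\to\cW(t)$ for all $t$. By \eqref{almost}, $v+b_\theta$ is a Leray--Hopf solution from rest, so it satisfies \eqref{work} and \eqref{half}. Recall that $b_\theta=0$ on $Q$. Then \eqref{half} gives the second condition in \eqref{adm} for large $j$. The work is constant for $t\ge-2$, and $z_j\to0$ in $L^2(B_4)$. Thus \eqref{almost} and \eqref{work} yield
\[
\limsup_j\cE(v_j|_Q)\le3\,\cW(-2)\le\tfrac32\|u_\theta(-2)\|_2^2+3<E .
\]
So \eqref{adm} holds for large $j$, which is a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:zero}}

(i) Fix $T\ge T_0$ and $n\ge n_0$. On $V_n$ we have $\|\nabla v\|_2\ge c_n\|v\|_2$. By \eqref{gal}, the map $v(-T)\mapsto v(0)$ therefore sends a large closed ball $D_n\subset V_n$ into itself, for all $\theta$. The map
\[
D_n\times\Theta\to D_n\times\Theta,\qquad(v(-T),\theta)\mapsto\big(v(0),\Lambda(\theta,v|_Q)\big)
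\]
is continuous. By Brouwer's theorem there are $\theta_n\in\Theta$ and a Galerkin solution $v_n$ with
\[
v_n(-T)=v_n(0),\qquad\Lambda(\theta_n,v_n|_Q)=\theta_n .
\]
By Lemma~\ref{lem:long} it satisfies \eqref{adm}.

Extend $v_n$, $\xi_{\theta_n}$ and $b_{\theta_n}$ periodically. The sequence $v_n$ is bounded in $L^2(0,T;\dot V)$. The computation leading to \eqref{almost}, carried out on $[s,s+T]$, bounds $v_n-z_n$ in $L^\infty(\R;H)$ by a constant that depends only on $T$. As in Lemma~\ref{lem:long}, a subsequence of $(v_n)$ converges weakly in $L^2(0,T;\dot V)$ and strongly in $L^3$ on bounded sets, and $\theta_n\to\theta$.

Let $v$ be the limit. The energy equality over one period passes to the limit as an inequality. Hence $u=v+b_\theta$ is a time-periodic weak solution for the periodic extension of $\xi_\theta$ and $f=0$. On $Q$ it is a local solution that satisfies \eqref{adm}. By continuity, $\Lambda(\theta,u|_Q)=\theta$. Proposition~\ref{prop:crit} shows that $u$ is unbounded in $Q$.

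(ii) Let $v$ be the Galerkin solution with $v(-3)=0$, and apply Brouwer's theorem to the map $\theta\mapsto\Lambda(\theta,v|_Q)$ of $\Theta$. The same passage to the limit gives a Leray--Hopf solution from rest that is unbounded in $Q$.\qed

\end{document}
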